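\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\SWEEP}{\textsc{Sweep}}
\newcommand{\RESTART}{\textsc{Restart}}

\begin{document}

\title{{\bfseries Short Proofs for Approximate Maximin Fair Division}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barman and Krishnamurthy (2017) showed that indivisible goods can be divided among $n$ agents, in polynomial time, so that each agent gets a $\frac{2n}{3n-1}$ fraction of her \emph{maximin share} when valuations are additive, and a $0.21$ fraction when they are monotone and submodular. We give short, self-contained proofs of both theorems.

For additive valuations, each agent reads a threshold off an explicit formula, and one pass of bag filling over the sorted goods meets all the thresholds. Beyond sorting, the proof consists of two one-paragraph lemmas. It needs none of the reduction rules, rescaling, or induction on the number of agents found in earlier simplifications. For submodular valuations, we run greedy round robin, and restart it without an agent whenever she would rather have a single good. This gives the factor $\frac{n}{3n-2}>\frac13$ with no estimates of the shares.
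\end{abstract}

\section{Introduction}

When goods cannot be split, it may be impossible to give each of $n$ agents a $1/n$ fraction of her value for the whole. Budish~\cite{Bud11} proposed a benchmark that takes indivisibility into account. An agent's \emph{maximin share} is the largest number $\mu$ such that the goods can be arranged into $n$ bundles, each worth at least $\mu$ to her. Even this benchmark cannot always be met for all agents at once, but two thirds of it can when valuations are additive~\cite{KPW18}.

Barman and Krishnamurthy~\cite{BK20} proved two basic algorithmic results on this notion: a $\frac{2n}{3n-1}$-approximation for additive valuations, and the first constant-factor approximation for submodular valuations. The first proof uses envy graphs and majorization, and the second uses multilinear extensions. Both results have since been simplified and improved.

The later proofs still spend effort on two tasks. One is to clear the instance of valuable goods before the main procedure starts. The other is to obtain usable targets for the agents, since maximin shares are NP-hard to compute. In this paper we dispense with the first task for additive valuations, where the second becomes a one-line formula. For submodular valuations we dispense with the second task.

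\subsection{Our Results and Techniques}

\noindent
{\bf Additive Valuations:} Theorem~\ref{thm:add} is the main additive theorem of~\cite{BK20}, with the exact factor $\frac{2n}{3n-1}$ and polynomial running time. After the usual sorting step, all agents rank the goods in the order $1,2,\ldots,m$. Agent $i$ fixes, once and for all, the threshold
\[
\tau_i=\min_{1\le j\le k\le n}\ \frac{v_i\big(\{j,\ldots,k\}\cup\{2n-k+1,\ldots,m\}\big)}{1+\frac32(k-j)}.
\]
We start bags with the goods $n,n-1,\ldots,1$ in turn, and fill each from the list $n+1,n+2,\ldots$ until it meets the threshold of some waiting agent. If the list ran out, one of the ratios in the formula would be smaller than $\tau_i$, which is absurd (Lemma~\ref{lem:sweep}). A pigeonhole count shows that each numerator is at least $k-j+1$ times the maximin share (Lemma~\ref{lem:count}). These two facts give existence and efficient computation together. Valuable goods get no special treatment, and we never consider the maximin share of a smaller instance.

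\medskip
\noindent
{\bf Submodular Valuations:} Theorem~\ref{thm:sub} gives the factor $\frac{n}{3n-2}$, which implies the $0.21$ guarantee of~\cite{BK20}. A charging argument shows that either an agent's round-robin bundle or her best single good is worth this fraction of her share. She does not need to know her share to exploit this, since she can compare the two options directly. If she prefers the single good, she leaves with it and the others start again.

\medskip
Our contribution is the simplicity of the proofs; the approximation factors are not new. We do not treat chores, which are studied in an appendix of~\cite{BK20}.

\subsection{Related Work}

For additive valuations, the standard simple proof is that of Garg, McGlaughlin, and Taki~\cite{GMT19}, stated for the factor $2/3$. It sorts the goods, removes valuable single goods and pairs by reduction rules, and rescales the valuations as the instance shrinks. It then applies bag filling, a method also used by Ghodsi et al.~\cite{GHSSY18}. One has to check that each rule preserves the shares of the remaining agents.

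The work closest to ours is that of Babaioff and Feige~\cite{BF22} on \emph{nested shares}. Our bags have the shape of their simplest nested partitions and are filled in the same order. They prove by induction on $n$ that every agent has such a partition with all bundles worth at least $\frac{2n}{3n-1}$ of her maximin share (Lemma~19 of the arXiv version). Computing the nested share, and serving agents with different valuations simultaneously, are further steps. Bag filling also gives the factor $2/3$ under an upper quota on bundle sizes~\cite{HH22}, and $\frac{2n}{3n-1}$ with a lower quota as well~\cite{KI26}.

We take from this literature the sorting step of Bouveret and Lema\^{i}tre~\cite{BL16}, the shape of the bags, and the observation that small goods make a bag overshoot by a factor of at most $3/2$. Lemma~\ref{lem:count} also has precedents. Its case $k=n$ is the bound behind the truncated proportional share~\cite{BEF22}. The general case could be derived by iterating the single-good and pair reductions, and a related pigeonhole count appears in~\cite{AGST23}. What is new, to our knowledge, is that this family of bounds, proved by one count, yields fixed thresholds for which plain bag filling succeeds on every ordered instance. Larger factors, such as $3/4$~\cite{GHSSY18,GT21,AGST23} and $7/9$~\cite{HZ25}, are known through considerably longer arguments.

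For submodular valuations, Ghodsi et al.~\cite{GHSSY18} obtained the factor $1/3$ by local search. Ben Uziahu and Feige~\cite{BUF23} obtained $\frac{n}{3n-2}$ and $10/27$ through bidding games, and Chekuri et al.~\cite{CKKM24} gave another $1/3$-approximation. Like the algorithm of~\cite{BK20}, these methods take the shares, or guesses of them, as input, and an outer search supplies the guesses. Amanatidis et al.~\cite{ABLLR24} analyze greedy round robin without multilinear extensions, in a more general setting with constraints. Their agents compute a proxy for the share by simulating the protocol against copies of themselves, which gives the factor $1/5$ under cardinality constraints. The charging in our Lemma~\ref{lem:rr} is the one used in~\cite{BK20,ABLLR24}. Our addition is the restart rule, which makes guesses and proxies unnecessary.

\section{Notation and Preliminaries}

The agents are $[n]=\{1,\ldots,n\}$ and the goods are $[m]$. Agent $i$ has a valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and we abbreviate $v_i(\{g\})$ to $v_i(g)$. All valuations are \emph{monotone}: $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. An \emph{allocation} is a partition $(A_1,\ldots,A_n)$ of $[m]$ into possibly empty bundles, where $A_i$ goes to agent $i$.

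\begin{definition}[Maximin Share]
The maximin share of agent $i$ is
\[
\mu_i:=\max_{(M_1,\ldots,M_n)}\ \min_{\ell\in[n]}v_i(M_\ell),
\]
where the maximum is over all partitions of $[m]$ into $n$ bundles. A partition attaining it is a \emph{maximin partition} for $i$.
\end{definition}

A valuation $f$ is \emph{additive} if $f(S)=\sum_{g\in S}f(g)$ for all $S$. Write $f_S(g):=f(S\cup\{g\})-f(S)$. The valuation is \emph{submodular} if $f_T(g)\le f_S(g)$ whenever $S\subseteq T$ and $g\notin T$. For such $f$ and any sets $S$ and $M$, adding the goods of $M$ to $S$ one at a time gives the standard inequality
\begin{equation}\label{eq:sub}
f(M)\le f(S\cup M)\le f(S)+\sum_{g\in M}f_S(g).
\end{equation}

\section{Additive Valuations}

\begin{theorem}[Main Result for Additive Valuations]\label{thm:add}
For $n$ agents with additive valuations, one can compute in polynomial time an allocation $(A_1,\ldots,A_n)$ with
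\[
v_i(A_i)\ge\frac{2n}{3n-1}\,\mu_i\qquad\text{for every } i\in[n].
\]
\end{theorem}

Adding goods of value zero changes no share, so we assume that $m\ge2n$.

\subsection{Reduction to Ordered Instances}

An instance is \emph{ordered} if $v_i(1)\ge v_i(2)\ge\cdots\ge v_i(m)$ for every agent $i$.

\begin{lemma}[\cite{BL16,BK20}]\label{lem:order}
It suffices to prove Theorem~\ref{thm:add} for ordered instances.
\end{lemma}

\begin{proof}
Let $v'_i(g)$ be the $g$th largest of $v_i(1),\ldots,v_i(m)$. This defines an ordered instance with the same shares. Given an allocation $(A'_1,\ldots,A'_n)$ for it, hand out the original goods as follows: for $g=1,\ldots,m$, the agent $i$ with $g\in A'_i$ takes her favorite remaining good. Only $g-1$ goods are gone, so she gains at least $v'_i(g)$. In total she gets at least $v'_i(A'_i)$.
\end{proof}

For the rest of this section the instance is ordered.

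\subsection{Bag-Filling Algorithm}

For $1\le j\le k\le n$ and $i\in[n]$, define
\begin{equation}\label{eq:tau}
D_{j,k}:=\{j,\ldots,k\}\cup\{2n-k+1,\ldots,m\},
\qquad
\tau_i:=\min_{1\le j\le k\le n}\ \frac{v_i(D_{j,k})}{1+\frac32(k-j)}.
\end{equation}
Agent $i$ \emph{rejects} a set $B$ if $v_i(B)<\tau_i$. She is \emph{waiting} if she has not yet received a bag. The goods $n+1,\ldots,m$ are called \emph{fillers}.

\begin{algorithm}[H]
\caption{\SWEEP}
{\bf Input:} An ordered additive instance.\\
{\bf Output:} An allocation in which each agent $i$ gets value at least $\tau_i$.
\begin{algorithmic}[1]
\FOR{$\ell=n,n-1,\ldots,1$}
\STATE Start the bag $B_\ell\leftarrow\{\ell\}$.
\STATE While all waiting agents reject $B_\ell$, add to it the unused filler of smallest index.
\STATE Give $B_\ell$ to a waiting agent who does not reject it.
\ENDFOR
\STATE Hand out any unused fillers arbitrarily.
\end{algorithmic}
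\end{algorithm}

\begin{lemma}\label{lem:sweep}
Whenever \SWEEP\ needs a filler, one is available.
\end{lemma}

\begin{proof}
Suppose that all fillers are used and a waiting agent $i$ still rejects the current bag $B_j$. Let $k>j$ be the largest index for which $B_k$ has at least two fillers, and put $k=j$ if there is no such index. The earlier bags $B_n,\ldots,B_{k+1}$ took at most $n-k$ fillers, hence none beyond good $2n-k$. Therefore
\[
D_{j,k}\subseteq B_j\cup\cdots\cup B_k.
\]
If $k>j$, let $g$ be the first filler of $B_k$. Agent $i$ rejected $\{k,g\}$, and $v_i(k)\ge v_i(g)$, so $g$ and all later fillers are worth less than $\tau_i/2$ to her. Each bag $B_\ell$ with $j<\ell\le k$ is thus either a set that she rejected plus one such filler, or the single good $\ell$, for which $v_i(\ell)\le v_i(j)<\tau_i$. Either way $v_i(B_\ell)<\frac32\tau_i$. Since $v_i(B_j)<\tau_i$, we obtain, whether or not $k>j$,
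\[
v_i(D_{j,k})<\tau_i+\tfrac32(k-j)\,\tau_i .
\]
This contradicts~\eqref{eq:tau}.
\end{proof}

\subsection{A Counting Bound}

\begin{lemma}\label{lem:count}
For every agent $i$ and all $1\le j\le k\le n$, we have $v_i(D_{j,k})\ge(k-j+1)\,\mu_i$.
\end{lemma}

\begin{proof}
Put $r=k-j+1$, and call the goods $1,\ldots,2n-k$ \emph{early}. From a maximin partition for $i$, discard $j-1$ bundles whose union contains $1,\ldots,j-1$. From the rest, discard $n-k$ bundles with the most early goods. The $r$ surviving bundles hold at most $r$ early goods in total. This is clear if each holds at most one. Otherwise each of the last $n-k$ discarded bundles holds at least two, which leaves at most
\[
(2n-k)-(j-1)-2(n-k)=r.
\]
The surviving early goods have indices at least $j$, so together they are worth at most $v_i(\{j,\ldots,k\})$. All other surviving goods lie in $\{2n-k+1,\ldots,m\}$. Hence the $r$ surviving bundles, each worth at least $\mu_i$, have total value at most $v_i(D_{j,k})$.
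\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}}

By Lemma~\ref{lem:sweep}, \SWEEP\ returns an allocation with $v_i(A_i)\ge\tau_i$ for all $i$. By Lemma~\ref{lem:count},
\[
\tau_i\ \ge\ \min_{1\le r\le n}\frac{r\,\mu_i}{1+\frac32(r-1)}\ =\ \min_{1\le r\le n}\frac{2r}{3r-1}\,\mu_i\ =\ \frac{2n}{3n-1}\,\mu_i .
\]
The reduction of Lemma~\ref{lem:order} takes $O(nm\log m)$ operations, the thresholds take $O(nm+n^3)$ using prefix sums, and \SWEEP\ takes $O(nm)$. \qed

\section{Submodular Valuations}

As in~\cite{BK20}, the valuations are accessed through value queries, which return $v_i(S)$ for a given agent $i$ and set $S$.

\begin{theorem}[Main Result for Submodular Valuations]\label{thm:sub}
For $n$ agents with nonnegative, monotone, submodular valuations, one can compute in polynomial time, using $O(nm^2)$ value queries, an allocation $(A_1,\ldots,A_n)$ with
\[
v_i(A_i)\ge\frac{n}{3n-2}\,\mu_i\ge\frac13\,\mu_i\qquad\text{for every } i\in[n].
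\]
\end{theorem}

\subsection{Round Robin with Restarts}

In \emph{greedy round robin}, the agents start with empty bundles and take turns in a fixed cyclic order until no goods remain. On her turn, an agent takes an available good that increases her value the most.

\begin{algorithm}[H]
\caption{\RESTART}
{\bf Input:} An instance with monotone submodular valuations.\\
{\bf Output:} An allocation in which each agent $i$ gets value at least $\frac{n}{3n-2}\mu_i$.
\begin{algorithmic}[1]
\STATE Set $N\leftarrow[n]$ and $G\leftarrow[m]$.
\STATE Run greedy round robin with agents $N$ and goods $G$, obtaining tentative bundles $(P_i)_{i\in N}$.
\IF{$v_i(g)>v_i(P_i)$ for some $i\in N$ and $g\in G$}
\STATE Let $A_i$ consist of $i$'s most valuable good in $G$. Remove $i$ from $N$ and this good from $G$.
\STATE Discard the tentative bundles and return to Step~2.
\ENDIF
\STATE Set $A_i\leftarrow P_i$ for all $i\in N$.
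\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rr}
Suppose that greedy round robin with $k$ agents and goods $G$ gives the bundle $S$ to an agent with valuation $f$. If $f(S)\le a$ and $f(g)\le a$ for all $g\in G$, then
\[
\sum_{g\in G}f_S(g)\le2(k-1)\,a.
\]
\end{lemma}

\begin{proof}
The goods in $S$ contribute zero. At most $k-1$ goods are taken while the agent has not yet picked, and each has $f_S(g)\le f(g)\le a$. Let $S_t$ be her bundle after $t$ picks. Between her $t$th pick and her next one (or the end), the others take at most $k-1$ goods. Each such good $g$ was available at her $t$th pick, so
\[
f_S(g)\le f_{S_{t-1}}(g)\le f(S_t)-f(S_{t-1}).
\]
Summing over $t\ge1$, these goods contribute at most $(k-1)f(S)\le(k-1)a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

Every restart removes an agent. A lone agent receives all of $G$ and, by monotonicity, causes no restart. So \RESTART\ allocates all the goods after at most $n$ runs of round robin. Each run takes $O(m^2)$ queries, and the values of single goods take $nm$ queries in all.

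Fix an agent $i$, and write $f=v_i$ and $a=f(A_i)$. Consider the last run in which she takes part. Say it has $k$ agents and goods $G$, and gives her the tentative bundle $S$. She ends up with the better of $S$ and her best single good in $G$, so Lemma~\ref{lem:rr} applies with this $a$.

Only $n-k$ goods were removed before this run. Hence $k$ bundles of a maximin partition for $i$, say $M_1,\ldots,M_k$, lie entirely in $G$. These bundles are disjoint and marginal values are nonnegative, so~\eqref{eq:sub} and Lemma~\ref{lem:rr} give
\[
k\mu_i\ \le\ \sum_{\ell=1}^kf(M_\ell)\ \le\ kf(S)+\sum_{g\in G}f_S(g)\ \le\ (3k-2)\,a.
\]
Thus $v_i(A_i)=a\ge\frac{k}{3k-2}\mu_i\ge\frac{n}{3n-2}\mu_i$. \qed

\section{Conclusions}

Both guarantees of Barman and Krishnamurthy for goods follow from comparing a greedy procedure directly with a maximin partition of the original instance. The resulting algorithms ask little of the agents. In \SWEEP, an agent computes one number from her own valuation and then only accepts or rejects bags. In \RESTART, she only compares bundles. It would be interesting to know whether fixed, closed-form thresholds and a single bag-filling rule can also reach the factor $3/4$ for additive valuations.

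\end{document}
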